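\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cutting}[equation]{Cutting Lemma}
\newtheorem*{main}{Theorem 4.3}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\dq}{\operatorname{dist}_q}
\newcommand{\dGH}{\operatorname{dist}_{GH}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\title[Convergence of state spaces]{Quantum Gromov--Hausdorff Convergence
from Convergence of State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact metric space which is not an interval. We prove that every
isometry from the probability measures on $X$, with the Monge--Kantorovich metric,
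onto a convex subset of a normed space is affine. It follows that compact quantum
metric spaces converge to $C(X)$ for quantum Gromov--Hausdorff distance as soon as
their state spaces converge for ordinary Gromov--Hausdorff distance. For an interval
both statements fail, and the quantum distance can be positive although the state
spaces are isometric.
\end{abstract}

\maketitle

Rieffel \cite{R1, R2}, building on Connes' distance formula \cite{C}, has defined a
compact quantum metric space to be an order-unit space $A$ with a semi-norm which
induces a metric for the weak-$*$ topology of the state space $S(A)$. His quantum
Gromov--Hausdorff distance, $\dq(A,B)$, compares two state spaces by means of
isometric embeddings which are also affine. One can instead forget convexity, and
apply the ordinary Gromov--Hausdorff distance, $\dGH$, to $S(A)$ and $S(B)$. This is
the notion which van Suijlekom \cite{S} adopted for the spectral truncations of
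\cite{CS}.

Kaad and Kyed \cite{KK} have shown that these two distances are inequivalent. That
does not tell us whether convergence to a given limit for the smaller one implies
convergence for the larger. For truncations of a manifold the limit is an ordinary
compact metric space, and to my knowledge the question has been open even when this
space is a circle or a sphere.

We will answer it for every compact metric space $X$, with no restriction on the
approximating quantum metric spaces. We write $C(X)$ for the quantum metric space
given by the Lipschitz functions on $X$. Its state space is the space $P(X)$ of
probability measures, with the Monge--Kantorovich metric. By an \emph{interval} we
mean a metric space isometric to $[0,D]$ for some $D>0$.

\begin{main}
For a compact metric space $X$ the following are equivalent.
\begin{enumerate}
\item[i)] $X$ is not an interval.
\item[ii)] Every isometry from $P(X)$ onto a convex subset of a real normed space is
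affine.
\item[iii)] For every sequence of compact quantum metric spaces $A_n$, if
$\dGH(S(A_n),P(X))\to 0$ then $\dq(A_n,C(X))\to 0$.
\end{enumerate}
\end{main}

In particular, the two notions of convergence coincide whenever the limit is a closed
Riemannian manifold. This applies to any scheme of approximation by matrix algebras
or operator systems, however the convergence of the state spaces has been obtained.

Statement ii) is a theorem of Mazur--Ulam type. Such theorems are classical for
subsets of strictly convex spaces, and, by Mankiewicz \cite{M}, for convex sets with
interior points. Neither case covers $P(X)$ when $X$ is infinite. Mori and Ozawa
\cite{MO} call the property in ii) the strong Mankiewicz property. They prove it for
the unit balls of unital $C^*$-algebras, and they record Schechtman's example of a
compact convex set which lacks it (see also \cite{BM}). That set is in effect
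$P([0,1])$, and its non-affine self-isometry is the ``flip'' of \cite{GTV1}. There is
also an extensive literature on self-isometries of spaces of measures, for example
\cite{Kl, GTV1, GTV2}. The usual method there is to recognize the point masses by a
metric property. For us the range is an unknown convex set, so that method is not
available.

In the first section we reduce the question of convergence to one about isometries of
convex sets, and we collect three facts about such isometries which involve no
measures.The second section treats subsets of the line. There we find that the interval is an
exception, and that a single gap is enough to change the situation.

In the third section we study the sets to which an isometry confines the movement of
mass. The main point is that the smallest such set containing two given points of $X$
embeds in the line.

These results are put together in section 4 to give the theorem above.

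Our use of compactness gives no estimate for $\dq$ in terms of $\dGH$, and it would be
useful to have one for manifolds. One would also like to know what happens when the
limit is a non-commutative space, such as a non-commutative torus. The proof below
depends on the fact that distance from a point mass is an affine function on $P(X)$,
and I do not know a substitute for this in general.

\section{Isometries of state spaces}

All vector spaces will be real. Let $A$ be an order-unit space, for instance a dense
unital subspace of the self-adjoint part of a $C^*$-algebra or operator system. Let $L$
be a semi-norm on $A$ which vanishes exactly on the multiples of the unit. For
$\mu,\nu\in S(A)$ set
\begin{equation}\label{rho}
\rho(\mu,\nu)=\sup\{\nu(a)-\mu(a): L(a)\le 1\}.
\end{equation}
Then $(A,L)$ is a \emph{compact quantum metric space} if $\rho$ gives the weak-$*$
topology. The distance $\dq(A,B)$ is the infimum of the Hausdorff distances between
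$S(A)$ and $S(B)$ in $S(A\oplus B)$, taken over all such semi-norms on $A\oplus B$
whose quotients are the given ones \cite{R2}.

The right side of \eqref{rho} is a norm of $\nu-\mu$. So $S(A)$ can be viewed as a
compact convex subset of a normed space. Conversely, every compact convex subset of a
normed space is the state space of its Lipschitz affine functions (see proposition 3.1
of \cite{Li}). Here \eqref{rho} gives back the original metric by the Hahn--Banach
theorem. Its topology is compact, and is finer than the weak-$*$ topology by
proposition 1.4 of \cite{R1}, so the two topologies agree.

We need the following results from sections 4--7, 12 and 13 of \cite{R2}.

\begin{theorem}[Rieffel]\label{known}
For compact quantum metric spaces we have:
\begin{enumerate}
\item[a)] $\dGH(S(A),S(B))\le\dq(A,B)$.
\item[b)] $\dq(A,B)=0$ exactly if there is an affine isometry of $S(A)$ onto $S(B)$.
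\item[c)] If the $S(A_n)$ have bounded diameters, and for each $\e>0$ can be covered
by a bounded number of $\e$-balls, then $\{A_n\}$ has a subsequence which converges
for $\dq$.
\item[d)] If $S(A)$ and $S(B)$ are embedded affinely and isometrically in one state
space, then $\dq(A,B)$ is at most the Hausdorff distance between their images.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{criterion}
For a compact quantum metric space $A$ the following are equivalent.
\begin{enumerate}
\item[i)] Every convex subset of a normed space which is isometric to $S(A)$ is
affinely isometric to $S(A)$.
\item[ii)] Whenever $\dGH(S(A_n),S(A))\to0$ we have $\dq(A_n,A)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume i), and let $S(A_n)$ converge to $S(A)$. Then the hypothesis of \ref{known}c
holds, so every subsequence of $\{A_n\}$ has a further subsequence converging to some
$B$. By \ref{known}a the compact spaces $S(B)$ and $S(A)$ are at Gromov--Hausdorff
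distance $0$, and hence are isometric. Thus $\dq(B,A)=0$ by i) and \ref{known}b. This
gives ii). For the converse, apply ii) to a constant sequence and use \ref{known}b.
\end{proof}

For the rest of this section let $K$ be a compact convex subset of a normed space,
with metric $\rho$. Let $T$ be an isometry from $K$ onto a convex subset of another
normed space. It gives us a second way to form convex combinations in $K$, namely
\begin{equation}\label{sigma}
\sigma_\la(\mu,\nu)=T^{-1}\big((1-\la)T\mu+\la T\nu\big),\qquad 0\le\la\le1 .
\end{equation}
This is continuous in all its variables, and
\begin{equation}\label{scale}
\rho(\sigma_\la(\mu,\nu),\sigma_\la(\mu,\nu'))=\la\rho(\nu,\nu').
\end{equation}
Sets and functions will be called \emph{$T$-convex} or \emph{$T$-affine} if they are
convex or affine for the combinations \eqref{sigma}. Without the prefix these words
refer to the original structure of $K$. We denote the set of points between $\mu$ and
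$\nu$ by
\[
I(\mu,\nu)=\{\zeta\in K:\rho(\mu,\zeta)+\rho(\zeta,\nu)=\rho(\mu,\nu)\}.
\]

\begin{lemma}\label{between}
The distance to a $T$-convex set is a $T$-convex function. Each $I(\mu,\nu)$ is
$T$-convex, and $\rho(\mu,\cdot)$ is $T$-affine on it.
\end{lemma}

\begin{proof}
The first statement holds for convex sets in any normed space. So $\rho(\mu,\cdot)$
and $\rho(\cdot,\nu)$ are $T$-convex, and $I(\mu,\nu)$ is the set where their sum is
least. Two convex functions with constant sum are affine.
\end{proof}

We need two ways of passing from local to global information. The first is a form of
Tietze's theorem on locally convex sets \cite{T}.

\begin{lemma}\label{tietze}
Let $J\subseteq K$ be closed and convex. Suppose there is an $\e>0$ such that
$\sigma_{1/2}(\mu,\nu)\in J$ whenever $\mu,\nu\in J$ and $\rho(\mu,\nu)\le\e$. Then
$J$ is $T$-convex.
\end{lemma}

\begin{proof}
Given any $\mu,\nu\in J$, choose a chain $\mu=\mu_0,\mu_1,\dots,\mu_{2n}=\nu$ in $J$
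with steps of length at most $\e/2$. Simultaneously replace each $\mu_i$ with $0<i<2n$
by $\sigma_{1/2}(\mu_{i-1},\mu_{i+1})$. The new chain lies in $J$. Its increments
$T\mu_i-T\mu_{i-1}$ are averages of old ones, so we can repeat the process
indefinitely. The averaging matrix is that of simple random walk absorbed at $0$ and
$2n$. Thus the middle point converges to $\sigma_{1/2}(\mu,\nu)$, which is therefore
in $J$. Since $J$ is closed, it is $T$-convex.
\end{proof}

\begin{lemma}\label{patch}
Let the $T$-convex set $J$ be the union of $T$-convex sets $J_s$, for $0\le s\le c$.
Suppose there is an $\e>0$ such that $J_s\cap J_{s'}$ has non-empty interior relative
to $J$ whenever $|s-s'|<\e$. Then a function $g$ on $J$ which is $T$-affine on each
$J_s$ is $T$-affine on $J$.
\end{lemma}

\begin{proof}
A non-empty relatively open subset of the convex set $T(J)$ has the same affine hull
as $T(J)$. So the restriction of $g$ to $J_s$ extends uniquely to a $T$-affine function
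$g_s$ on $J$, and $g_s=g_{s'}$ if $|s-s'|<\e$. Hence the $g_s$ all coincide, and they
equal $g$.
\end{proof}

\section{Measures on subsets of the line}

In this section $X$ is a closed subset of $[0,D]$ which contains $0$ and $D$, where
$D>0$. We denote the coordinate function by $t$, the point mass at $p$ by $\delta_p$,
and the distribution function of $\mu\in P(X)$ by $F_\mu$. It is well known \cite{V}
that
\begin{equation}\label{line}
\rho(\mu,\nu)=\int_0^D|F_\mu(t)-F_\nu(t)|\,dt .
\end{equation}
Thus $\zeta\in I(\mu,\nu)$ exactly if $F_\zeta$ lies pointwise between $F_\mu$ and
$F_\nu$.

Schechtman's example reflects the graph of $F_\mu$ in the diagonal of the unit square.
This maps $P([0,1])$ onto itself, and so it does not separate the two distances. We
turn the square through $45$ degrees instead, as is done for continual Young diagrams
\cite{Ke}. Let $Q$ be the set of functions $h$ on $[0,2]$ with Lipschitz constant at
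most $1$ and with $h(0)=h(2)=0$. It is compact and convex for the norm $\frac12\int|h|$.

\begin{theorem}\label{interval}
$P([0,1])$ is isometric to $Q$, but there is no affine bijection between them. Thus
the quantum metric space $B$ with state space $Q$ satisfies
\[
\dGH(S(B),P([0,1]))=0\qquad\text{and}\qquad \dq(B,C([0,1]))>0 .
\]
\end{theorem}

\begin{proof}
Draw the graph $s=F_\mu(t)$ in the unit square, and fill in its jumps, including any
at $0$, by vertical segments. This identifies $P([0,1])$ with the set of arcs from
$(0,0)$ to $(1,1)$ along which both coordinates are non-decreasing. By \eqref{line},
the distance between two measures is the area between their arcs. In the coordinates
$u=s+t$ and $v=s-t$ these arcs are exactly the graphs $v=h(u)$ for $h\in Q$. The
change of coordinates doubles areas, so we have an isometry onto $Q$.

Now $Q$ has a center of symmetry. If $\mu$ were a center of symmetry of $P([0,1])$, we
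would have $2\mu\ge\delta_p$ for every $p$, which is impossible. The last statement
follows from \ref{known}b.
\end{proof}

Among general quantum metric spaces this phenomenon is far from isolated.

\begin{proposition}
The compact quantum metric spaces for which the conditions of Proposition
\ref{criterion} fail are dense for $\dq$.
\end{proposition}

\begin{proof}
Given $A$, let $C$ be the convex hull of a finite $\e$-net in $S(A)$. Give
$C\times P([0,1])$ and $C\times Q$ the sum metric, with the second factor scaled by
$\e$. They are isometric, and by \ref{known}d they are within $2\e$ of $A$. The extreme
points of the first form a closed set. Those of the second do not, since the piecewise
linear functions in $Q$ with slopes $\pm1$ are extreme and accumulate at $0$. So the
two sets are not affinely isometric.
\end{proof}

We turn to positive results. Let $T$ be an isometry from $P(X)$ onto a convex set.
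Since $P(X)=I(\delta_0,\delta_D)$, Lemma \ref{between} shows that the mean,
$\mu(t)=\rho(\delta_0,\mu)$, is $T$-affine. One more such function turns out to be
enough. For $0<r<D$ set
\[
g_r(\mu)=\int (t-r)_+\,d\mu .
\]

\begin{lemma}\label{one}
If some $g_r$ is $T$-affine, then $T$ is affine on every segment in $P(X)$ which is
parallel to $\delta_D-\delta_0$.
\end{lemma}

\begin{proof}
Let $0<\la\le1$ and $\zeta=\sigma_\la(\delta_0,\delta_D)$. Then $\zeta(t)=\la D$ and
$g_r(\zeta)=\la(D-r)$. But $(t-r)_+\le t(D-r)/D$, with equality only at $0$ and $D$.
Consequently $\zeta=(1-\la)\delta_0+\la\delta_D$.

By \eqref{scale}, the map $\mu\mapsto\sigma_\la(\delta_0,\mu)$ carries
$I(\delta_0,\delta_D)$ into $I(\delta_0,\zeta)$. Every measure in the latter set has
mass at least $1-\la$ at $0$. So we can write
\[
\sigma_\la(\delta_0,\mu)=(1-\la)\delta_0+\la\,\Theta\mu ,
\]
where $\Theta$ is an isometry of $P(X)$ into itself which fixes $\delta_0$. For
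$p\in X$ we have $\sigma_\la(\delta_0,\delta_p)\in I(\delta_0,\delta_p)$, so
$\Theta\delta_p$ is supported in $[0,p]$. Its mean is $p$, and so
$\Theta\delta_p=\delta_p$. Hence $\Theta\mu$ and $\mu$ give the same integral to
$|t-p|$ for each $p\in X$. The span of these functions contains every continuous
piecewise linear function with corners in $X$, and so is uniformly dense in the
continuous functions on $X$. Thus $\Theta\mu=\mu$, that is,
\[
T((1-\la)\delta_0+\la\mu)=(1-\la)T\delta_0+\la T\mu .
\]
Since $\sigma_\la(\delta_D,\delta_0)=\sigma_{1-\la}(\delta_0,\delta_D)$, the same
argument gives this identity with $\delta_D$ in place of $\delta_0$. On applying the
two identities in turn, we see that $T$ is affine on every triangle with vertices
$\delta_0$, $\delta_D$ and $\mu$. Each of our segments lies in such a triangle.
\end{proof}

\begin{lemma}\label{gap}
Suppose that $a,b\in X$ with $a<b<D$, and that no point of $X$ lies strictly between
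$a$ and $b$. Then $g_b$ is $T$-affine.
\end{lemma}

\begin{proof}
Write $g=g_b$. It is the distance to $I(\delta_0,\delta_b)$, so it is $T$-convex. Let
$o_s=s\delta_a+(1-s)\delta_b$. The measures $o_s$ make up $I(\delta_a,\delta_b)$, and
$g$ vanishes on them. Distance from $\delta_a$ separates them, so
$\sigma_\la(\delta_a,\delta_b)=o_{1-\la}$. Let
\[
J_s=\{\mu:F_\mu(a)=s\}=I\big(o_s,\ s\delta_0+(1-s)\delta_D\big).
\]
On $J_s$ we have $2g(\mu)=\rho(o_s,\mu)+\mu(t)-o_s(t)$. Thus $J_s$ is $T$-convex, and
$g$ is $T$-affine on it.

We claim that for all $\mu\in P(X)$ and all $o\in I(\delta_a,\delta_b)$,
\begin{equation}\label{homog}
g(\sigma_\la(o,\mu))=\la g(\mu).
\end{equation}
Convexity gives ``$\le$''. For the other inequality we may assume, by continuity, that
$\mu\in J_s$ with $0<s<1$. Then $To_s$ is not an endpoint of the segment from
$T\delta_a$ to $T\delta_b$. So for small $\kappa>0$ there is an
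$o'\in I(\delta_a,\delta_b)$ with
\[
(1-\kappa)To'+\kappa(1-\la)To=(1-\kappa\la)To_s .
\]
This says that $\sigma_\kappa(o',\sigma_\la(o,\mu))=\sigma_{\kappa\la}(o_s,\mu)$. At
the right side $g$ equals $\kappa\la g(\mu)$, while at the left side it is at most
$\kappa g(\sigma_\la(o,\mu))$. The claim follows.

Now let $\mu,\nu\in P(X)$. Because of the gap, $\zeta\mapsto F_\zeta(a)$ is continuous.
For small $\theta>0$ it is greater than $1/2$ at $\sigma_\theta(\delta_a,\mu)$ and less
than $1/2$ at $\sigma_\theta(\delta_b,\mu)$, and likewise for $\nu$. So there are
$o_1',o_2'\in I(\delta_a,\delta_b)$ such that $\sigma_\theta(o_1',\mu)$ and
$\sigma_\theta(o_2',\nu)$ lie in $J_{1/2}$. We have
\[
\sigma_\la\big(\sigma_\theta(o_1',\mu),\sigma_\theta(o_2',\nu)\big)
=\sigma_\theta\big(\sigma_\la(o_1',o_2'),\sigma_\la(\mu,\nu)\big).
\]
We apply $g$, using \eqref{homog} and the fact that $g$ is $T$-affine on $J_{1/2}$.
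After division by $\theta$ this gives
$(1-\la)g(\mu)+\la g(\nu)=g(\sigma_\la(\mu,\nu))$.
\end{proof}

\section{Stable sets}

From now on $(X,d)$ is any compact metric space, and $T$ is an isometry from $P(X)$
onto a convex subset of a normed space. We write $d_z$ for the function $d(z,\cdot)$,
and we set
\[
[x,y]=\{p\in X:d(x,p)+d(p,y)=d(x,y)\}.
\]
This set may consist of $x$ and $y$ alone, or it may contain many geodesics.

Let $f$ have Lipschitz constant at most $1$. We say that $f$ \emph{norms} $\nu-\mu$ if
$\nu(f)-\mu(f)=\rho(\mu,\nu)$. It then also norms $\zeta-\mu$ for every
$\zeta\in I(\mu,\nu)$. We say that a pair $(u,v)$ is \emph{tight} for $f$ if $u\ne v$
and $f(v)-f(u)=d(u,v)$.

\begin{lemma}\label{tight}
Let $\mathcal F$ be a family of functions which norm $\nu-\mu$, and let $Y\subseteq X$
be closed. Suppose that $u,v\in Y$ whenever $(u,v)$ is tight for all
$f\in\mathcal F$. Then $\mu=\nu$ off $Y$.
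\end{lemma}

\begin{proof}
By Kantorovich duality \cite{V} there is a measure $\pi$ on $X\times X$ with marginals
$\mu$ and $\nu$ such that $\int d\,d\pi=\rho(\mu,\nu)$. For each $f\in\mathcal F$ the
continuous function $d(u,v)-f(v)+f(u)$ is non-negative and has integral $0$. So $\pi$
is supported in the union of the diagonal and $Y\times Y$.
\end{proof}

We will study the passage of mass from $x$ to $y$ by comparing it with a detour through
a third point $z$. When $x$ and $y$ are understood we write
\[
Y(z)=[z,x]\cup[z,y].
\]

\begin{lemma}\label{detour}
Let $a,b\ge0$, and let $\xi$ be a positive measure of mass $1-a-b$. Set
\[
I=I\big(\xi+(a+b)\delta_z,\ \xi+a\delta_x+b\delta_y\big).
\]
\begin{enumerate}
\item[i)] If $\alpha$ is a positive measure of mass $a$ on $[z,x]$, and $\beta$ is one
of mass $b$ on $[z,y]$, then $\xi+\alpha+\beta\in I$.
\item[ii)] Every element of $I$ agrees with $\xi$ off $Y(z)$.
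\item[iii)] The function $\zeta\mapsto\zeta(d_z)$ is $T$-affine on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $I=I(\eta,\eta')$. The function $d_z$ norms $\eta'-\eta$, and
$\rho(\eta,\eta')=a\,d(z,x)+b\,d(z,y)$. The distances from $\xi+\alpha+\beta$ to $\eta$
and $\eta'$ are at most $\alpha(d_z)+\beta(d_z)$ and $\alpha(d_x)+\beta(d_y)$. These add
up to $\rho(\eta,\eta')$, which proves i). For $\zeta\in I$ we have
$\zeta(d_z)=\eta(d_z)+\rho(\eta,\zeta)$, so iii) follows from Lemma \ref{between}.

For ii) set $e=\max\{d(z,x)-d_x,\ d(z,y)-d_y\}$. Then $e\le d_z$, with equality exactly
on $Y(z)$. Any $f$ with Lipschitz constant at most $1$ and $e\le f\le d_z$ agrees with
$d_z$ at $x$, $y$ and $z$. So it norms $\eta'-\eta$, and hence also $\zeta-\eta$. Let
$(u,v)$ be tight for all these functions. One of them is
\[
f=\max\{e,\ \min\{d_z,\ d_z(u)\}\}.
\]
As $f(u)=d_z(u)$, tightness gives $f(v)=d_z(v)$. But $d_z(v)>d_z(u)$, and so
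$e(v)=d_z(v)$. Since $(u,v)$ is tight for both $e$ and $d_z$, we get $e(u)=d_z(u)$ as
well. Thus $u,v\in Y(z)$, and Lemma \ref{tight} applies.
\end{proof}

\begin{definition}
Let $N\subseteq X$ be closed. A \emph{slice} of $N$ is the set of all elements of
$P(X)$ which agree off $N$ with a given one. We say that $N$ is \emph{stable} if all of
its slices are $T$-convex.
\end{definition}

A slice has the form $\xi+cP(N)$, where $\xi$ is a positive measure of mass $1-c$ with
$\xi(N)=0$. It is closed and convex. Three remarks will be used often.

First, any intersection of stable sets is stable, since measures which agree on each of
a family of open sets agree on their union. Second, $[x,y]$ is stable. For by Lemma
\ref{detour} with $z=x$ and $a=0$, its slice $\xi+cP([x,y])$ equals
$I(\xi+c\delta_x,\xi+c\delta_y)$. Third, a pair $\{x,y\}$ is stable exactly if $T$ is
affine on all segments parallel to $\delta_y-\delta_x$. This is because its slices are
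the maximal such segments, and a point of a segment is determined by its distance from
one end.

Our goal is to show that all pairs are stable. The next lemma will let us confine our
attention to pairs which can not be extended.

\begin{lemma}\label{heredity}
If $\{x,y\}$ is stable and $p\in[x,y]$ with $p\ne x$, then $\{x,p\}$ is stable.
\end{lemma}

\begin{proof}
Let $\xi$ be a positive measure of mass $1-c$. Set
\[
\mu=\xi+c\delta_x,\qquad \zeta=\sigma_\la(\mu,\xi+c\delta_p),\qquad
\zeta'=\sigma_\la(\mu,\xi+c\delta_y).
\]
By hypothesis $\zeta'=\mu+\la c(\delta_y-\delta_x)$, and by \eqref{scale} we have
$\rho(\zeta,\zeta')=\la c\,d(p,y)$. Since $[x,p]$ is stable, $\zeta-\mu$ is supported in
$[x,p]$.

Let $r=d(x,p)$ and $f=\max\{d_x,r\}$. Then $f$ is constant on $[x,p]$, so that
\[
\zeta'(f)-\zeta(f)=\zeta'(f)-\mu(f)=\la c\,d(p,y).
\]
Thus $f$ norms $\zeta'-\zeta$. If $(u,v)$ is tight for $f$, then $f(v)=d_x(v)>r$, and
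\[
d_x(u)\ge d_x(v)-d(u,v)=f(u)\ge r .
\]
By Lemma \ref{tight}, $\zeta=\zeta'$ on the open ball of radius $r$ about $x$. So
$\zeta-\mu=-\la c\,\delta_x$ on this ball. The ball contains all of $[x,p]$ except $p$,
and $\zeta-\mu$ has total mass $0$. Therefore $\zeta=\mu+\la c(\delta_p-\delta_x)$.
\end{proof}

We come to our method for making stable sets smaller. A detour through $z$ needs some
mass at $z$ from which to borrow. But Lemma \ref{tietze} lets us work with as little
mass as we please, and so in the end with none.

\begin{cutting}\label{cut}
Let $M$ be a stable set containing $x$ and $y$, and let $Z\subseteq X$ be finite and
non-empty. Set
\[
A=M\cap\bigcap_{z\in Z}[z,x],\qquad B=M\cap\bigcap_{z\in Z}[z,y].
\]
Suppose that $A$, $B$ and $Z$ are pairwise disjoint, and that
$M\cap\bigcap_{z\in Z}Y(z)=A\cup B$. Then $A\cup B$ is stable.
\end{cutting}

\begin{proof}
Let $N=A\cup B$, and let $\ell>0$ be the distance between $A$ and $B$. Consider first a
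slice $J=\xi+cP(N)$ such that $\xi$ has mass at least $\e>0$ at each point of $Z$. Let
$\mu,\nu\in J$ with $\rho(\mu,\nu)\le\e\ell$, and set $\kappa=|\mu(A)-\nu(A)|$. On
integrating the function $\min\{d(\cdot,A),\ell\}$ we see that $\kappa\le\e$. Set
\[
a=\max\{\mu(A),\nu(A)\},\qquad b=\max\{\mu(B),\nu(B)\},
\]
so that $a+b=c+\kappa$. For each $z\in Z$ we can write
\[
\mu=(\xi-\kappa\delta_z)+\big(\mu|_A+(a-\mu(A))\delta_z\big)
+\big(\mu|_B+(b-\mu(B))\delta_z\big),
\]
and similarly for $\nu$. So $\mu$ and $\nu$ both lie in the set $I$ of Lemma
\ref{detour} formed with $\xi-\kappa\delta_z$. This set is $T$-convex, and so
$\sigma_{1/2}(\mu,\nu)$ agrees with $\mu$ off $Y(z)$. It also agrees with $\mu$ off $M$,
since $M$ is stable. Hence it lies in $J$. By Lemma \ref{tietze}, $J$ is $T$-convex.

Now let $\mu$ and $\nu$ be any elements of $P(X)$ which agree off $N$. Let $\omega$ be
the uniform probability measure on $Z$, and set $\mu_\e=(1-\e)\mu+\e\omega$ and
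$\nu_\e=(1-\e)\nu+\e\omega$. By what we have just shown,
$\sigma_\la(\mu_\e,\nu_\e)-\mu_\e$ is supported in $N$. Since $N$ is closed, this
remains true in the limit as $\e\to0$.
\end{proof}

\begin{proposition}\label{chain}
Let $x\ne y$, and let $N$ be the smallest stable set containing $x$ and $y$. Then $d_x$
is an isometry of $N$ into $[0,d(x,y)]$. Furthermore, $N\subseteq Y(z)$ for every
$z\notin N$.
\end{proposition}

\begin{proof}
We know that $N\subseteq[x,y]$. For $p,q\in[x,y]$ write $p\le q$ if
$d(p,q)=d_x(q)-d_x(p)$. This is a partial order. The points below $p$ form $[p,x]$, and
those above $p$ form $[p,y]$.

Suppose that $p,q\in N$ are not comparable. Then any point which is comparable with
both must be below both or above both. So the Cutting Lemma applies with $M=N$ and
$Z=\{p,q\}$. It gives a stable set which contains $x$ and $y$ but not $p$, contrary to
the choice of $N$. Thus $N$ is totally ordered, and this is the first statement.

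Let $z\notin N$, and set $A=N\cap[z,x]$ and $B=N\cap[z,y]$. If $A$ and $B$ are disjoint,
then $A\cup B$ is stable by the Cutting Lemma with $Z=\{z\}$, and so it equals $N$. If
they have a common point $p$, then by the first statement
$N\subseteq[p,x]\cup[p,y]\subseteq Y(z)$.
\end{proof}

\section{Convexity from the metric}

We keep the notation of section 3. Call a pair of distinct points $\{x,y\}$
\emph{maximal} if $x\in[z,y]$ only for $z=x$, and $y\in[z,x]$ only for $z=y$.

\begin{proposition}\label{maximal}
If $X$ is not an interval, then every maximal pair is stable.
\end{proposition}

\begin{proof}
Let $\{x,y\}$ be maximal, let $D=d(x,y)$, and let $N$ be as in Proposition
\ref{chain}. We use $t=d_x$ to view $N$ as a closed subset of $[0,D]$. For each slice
$\xi+cP(N)$ with $c>0$, the map $\gamma\mapsto c^{-1}T(\xi+c\gamma)$ is an isometry of
$P(N)$ onto a convex set. So the results of section 2 apply to it. Every segment
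parallel to $\delta_y-\delta_x$ lies in a slice of $N$. By Lemma \ref{one} it therefore
suffices to find an $r$ with $0<r<D$ such that $g_r$ is $T$-affine on each slice.

Suppose first that $N=X$. If $X=\{x,y\}$ there is nothing to prove. Otherwise, since $X$
is not an interval, it has a gap with ends $a<b$. After interchanging $x$ and $y$ if
necessary, we have $b<D$. Then Lemma \ref{gap} lets us take $r=b$.

Suppose now that there is a point $z\notin N$. Set $A=N\cap[z,x]$ and $B=N\cap[z,y]$.
These closed sets cover $N$ by Proposition \ref{chain}. By maximality $x\notin B$ and
$y\notin A$. On $N$ we have
\[
d_z=\max\{d(z,x)-t,\ d(z,y)-D+t\}=d(z,x)-t+2(t-r)_+ ,
\]
where $2r=D+d(z,x)-d(z,y)$. Again by maximality, $0<r<D$. The mean is $T$-affine on each
slice, so we need only show that $\zeta\mapsto\zeta(d_z)$ is $T$-affine on each slice
$J=\xi+cP(N)$. We may assume that $\xi$ has mass at least $\e>0$ at $z$. For the general
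case follows on replacing each $\zeta$ by $(1-\e)\zeta+\e\delta_z$ and letting $\e\to0$.

For $0\le s\le c$ let $I_s$ be the set of Lemma \ref{detour} formed with
$\xi-\e\delta_z$ and with
\[
a=s+\e/2,\qquad b=c-s+\e/2 .
\]
Then $J_s=J\cap I_s$ is $T$-convex, and $\zeta\mapsto\zeta(d_z)$ is $T$-affine on it. An
element $\zeta$ of $J$ belongs to $J_s$ provided that $\zeta(A)\le a$ and
$\zeta(N\setminus A)\le b$. To see this, divide $\e\delta_z$ between $\zeta|_A$ and
$\zeta|_{N\setminus A}$ so as to bring their masses up to $a$ and $b$, and use Lemma
\ref{detour}i. In particular the $J_s$ cover $J$, since we can take $s=\zeta(A)$.
Moreover $J_s$ contains
\[
O_s=\{\zeta\in J:\ \zeta(A)<s+\e/2,\ \ \zeta(B)<c-s+\e/2\}.
\]
This set is open in $J$ because $A$ and $B$ are closed. If $|s-s'|<\e/2$, then
$O_s\cap O_{s'}$ contains $\xi+s\delta_x+(c-s)\delta_y$. Thus Lemma \ref{patch} applies,
and gives what we need.
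\end{proof}

\begin{theorem}\label{affine}
Let $X$ be a compact metric space which is not an interval. Then every isometry $T$ from
$P(X)$ onto a convex subset of a real normed space is affine.
\end{theorem}

\begin{proof}
Let $p\ne q$ in $X$. By compactness we can choose $x$ and $y$ so as to maximize $d(x,y)$
subject to
\[
d(x,p)+d(p,q)+d(q,y)=d(x,y).
\]
If $x\in[z,y]$, then the pair $(z,y)$ satisfies the same condition, and so $z=x$. The
same holds at the other end. Thus $\{x,y\}$ is maximal, and it is stable by Proposition
\ref{maximal}. By Lemma \ref{heredity} the pair $\{x,q\}$ is stable, and then so is
$\{q,p\}$. So $T$ is affine on every segment parallel to any $\delta_p-\delta_q$.

Let $S=\{p_0,\dots,p_n\}$ be a finite subset of $X$, and let $\varphi$ be a continuous
linear functional on the range space of $T$. Then $\varphi\circ T$ is a continuous
function on the simplex $P(S)$ which is affine in the direction of each edge. Let
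$\partial_i$ denote differentiation in the direction $\delta_{p_i}-\delta_{p_0}$. In the
interior of the simplex, $\varphi\circ T$ is annihilated as a distribution by each
$\partial_i^2$ and each $(\partial_i-\partial_j)^2$, and so by each
$\partial_i\partial_j$. It is therefore affine. Hence $T$ is affine on $P(S)$. The
finitely supported measures are dense in $P(X)$, so $T$ is affine.
\end{proof}

Theorem \ref{affine} and Proposition \ref{criterion} show that each of the statements
below implies the next. If $X$ is an interval, then Theorem \ref{interval}, after
scaling, shows that the last statement fails, even for a constant sequence. This
completes the proof of:

\begin{theorem}
For a compact metric space $X$ the following are equivalent.
\begin{enumerate}
\item[i)] $X$ is not an interval.
\item[ii)] Every isometry from $P(X)$ onto a convex subset of a real normed space is
affine.
\item[iii)] For every sequence of compact quantum metric spaces $A_n$, if
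$\dGH(S(A_n),P(X))\to 0$ then $\dq(A_n,C(X))\to 0$.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{GTV2}

\bibitem[BM]{BM} G. Basso and B. Miesch, \emph{Conical geodesic bicombings on subsets of
normed vector spaces}, Adv. Geom. \textbf{19} (2019), 151--164.

\bibitem[C]{C} A. Connes, \emph{Compact metric spaces, Fredholm modules, and
hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem[CS]{CS} A. Connes and W. D. van Suijlekom, \emph{Spectral truncations in
noncommutative geometry and operator systems}, Comm. Math. Phys. \textbf{383} (2021),
2021--2067.

\bibitem[GTV1]{GTV1} Gy. P. Geh\'er, T. Titkos and D. Virosztek, \emph{Isometric study of
Wasserstein spaces -- the real line}, Trans. Amer. Math. Soc. \textbf{373} (2020),
5855--5883.

\bibitem[GTV2]{GTV2} Gy. P. Geh\'er, T. Titkos and D. Virosztek, \emph{The isometry group
of Wasserstein spaces: the Hilbertian case}, J. London Math. Soc. \textbf{106} (2022),
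3865--3894.

\bibitem[KK]{KK} J. Kaad and D. Kyed, \emph{A comparison of two quantum distances},
arXiv:2212.10874.

\bibitem[Ke]{Ke} S. V. Kerov, \emph{Transition probabilities for continual Young diagrams
and the Markov moment problem}, Funct. Anal. Appl. \textbf{27} (1993), 104--117.

\bibitem[Kl]{Kl} B. Kloeckner, \emph{A geometric study of Wasserstein spaces: Euclidean
spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 297--323.

\bibitem[Li]{Li} H. Li, \emph{Order-unit quantum Gromov--Hausdorff distance}, J. Funct.
Anal. \textbf{231} (2006), 312--360, arXiv:math/0312001.

\bibitem[M]{M} P. Mankiewicz, \emph{On extension of isometries in normed linear spaces},
Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{20} (1972), 367--371.

\bibitem[MO]{MO} M. Mori and N. Ozawa, \emph{Mankiewicz's theorem and the Mazur--Ulam
property for $C^*$-algebras}, Studia Math. \textbf{250} (2020), 265--281,
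arXiv:1804.10674.

\bibitem[R1]{R1} M. A. Rieffel, \emph{Metrics on states from actions of compact groups},
Doc. Math. \textbf{3} (1998), 215--229.

\bibitem[R2]{R2} M. A. Rieffel, \emph{Gromov--Hausdorff distance for quantum metric
spaces}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~796, 1--65, arXiv:math/0011063.

\bibitem[S]{S} W. D. van Suijlekom, \emph{Gromov--Hausdorff convergence of state spaces
for spectral truncations}, J. Geom. Phys. \textbf{162} (2021), 104075.

\bibitem[T]{T} H. Tietze, \emph{\"Uber Konvexheit im kleinen und im gro\ss en und \"uber
gewisse den Punkten einer Menge zugeordnete Dimensionszahlen}, Math. Z. \textbf{28}
(1928), 697--707.

\bibitem[V]{V} C. Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in
Mathematics \textbf{58}, Amer. Math. Soc., Providence, 2003.

\end{thebibliography}
\end{document}
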